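\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{riesz}{Extension theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}

\title[Non-commutative Carath\'{e}odory interpolation]{Carath\'{e}odory
interpolation on the non-commutative polydisk via the M.~Riesz extension
theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Kalyuzhny\u{\i}-Verbovetzki\u{\i}'s theorem that
solvability of the Carath\'{e}odory and Carath\'{e}odory--Fej\'{e}r problems on
the non-commutative polydisk, with operator data indexed by an admissible set
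$\Lambda$, can be tested on $\Lambda$-jointly nilpotent contractive matrices.
All coefficients of a solution are obtained at once, by extending a single
real-valued positive linear functional. The proof needs only the Hahn--Banach
theorem and elementary facts about Hilbert space operators.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Carath\'{e}odory \cite{Car} asked which polynomials
$p(z)=\frac{c_0}{2}+c_1z+\cdots+c_mz^m$, with $c_0\geq 0$, begin the Taylor
expansion of a holomorphic function with non-negative real part on the unit
disk. Let $S$ be the $(m+1)\times(m+1)$ matrix with ones just below the
diagonal and zeros elsewhere. In the form due to Toeplitz \cite{Toep}, the
answer is that the matrix
$$
2\Re p(S)=\begin{bmatrix}
c_0 & c_1^* & \cdots & c_m^*\\
c_1 & c_0 & \ddots & \vdots\\
\vdots & \ddots & \ddots & c_1^*\\
c_m & \cdots & c_1 & c_0
\end{bmatrix}
$$
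must be positive semidefinite. In the companion problem of Carath\'{e}odory and
Fej\'{e}r \cite{CF}, a polynomial $q$ of degree at most $m$ is to be continued
to a function bounded by one, and Schur's criterion \cite{Sch} reads
$\|q(S)\|\leq 1$. Sarason \cite{Sar} treated such problems by duality and
compression of operators. For several commuting variables we refer to
\cite{EPP,Kn}, and for the non-commutative ball to \cite{Po}.

Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{K} solved both problems on the
non-commutative polydisk. There the data are operators indexed by an admissible
set of words $\Lambda$, and the role of $S$ is played by all $N$-tuples
$\mathbf{T}$ of contractive matrices such that $\mathbf{T}^w=0$ for
$w\notin\Lambda$. The criteria are $\Re p(\mathbf{T})\geq 0$ and
$\|q(\mathbf{T})\|\leq 1$, respectively \cite[Theorems 4.11 and 5.2]{K}. His
proof combines the Ball--Groenewald--Malakorn realization theorem, McCullough's
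factorization theorem, unitary dilations, the Amitsur--Levitzki theorem, and
two applications each of the theorems of Arveson and Stinespring.

Balasubramanian \cite{Ba} found a second proof of the
Carath\'{e}odory--Fej\'{e}r criterion, valid on a class of matrix convex sets.
He applies the Blecher--Ruan--Sinclair theorem to a quotient of the operator
algebra of bounded power series, a possibility mentioned in
\cite[Remark 5.3]{K}. He then studies finite-dimensional compressions of the
resulting representation, and he uses compactness to show that quotient norms
are attained. Criteria of the same kind for interpolation at matrix points were
proved by Agler and McCarthy \cite{AM} and by Ball, Marx and Vinnikov
\cite{BMV}. Their method is to separate a kernel from a closed cone, to
construct a Hilbert space from the separating functional, and to pass from the
resulting Agler decomposition to a realization of the interpolant.

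The proof in this paper follows the method of M.~Riesz for moment problems
\cite{Ri}. We regard the data as a linear functional on moment sequences
supported in $\Lambda$. Inside the space of all finitely supported sequences,
the moments of jointly nilpotent contractive matrices form a convex cone. An
element of this cone which is supported in $\Lambda$ comes from a
$\Lambda$-jointly nilpotent tuple, so the hypothesis says exactly that our
functional is positive. Any positive extension of it is the coefficient
sequence of a solution.

The only tool is the Riesz extension theorem, an algebraic form of the
Hahn--Banach theorem. We do not use realizations, factorizations, completely
positive maps or representations of operator algebras. The cone need not be
closed, and the interpolant is not obtained as a limit. Infinite-dimensional
coefficient spaces and non-invertible constant terms require no separate
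treatment.

Several ingredients are borrowed, although we prove them in full.
Lemma~\ref{lem:compr} is Sarason's compression to a semi-invariant subspace
\cite{Sar2}, applied as in \cite[Lemma 4.10]{K}. Proposition~\ref{prop:ha} uses
the familiar device of tensoring with a Jordan block (see, e.g., \cite{HKM}).
Related tests on nilpotent matrices appear in \cite{KV} and, for commuting
variables, in \cite{Kn,HW}. Dualities between classes of functions with
positive real part are studied in \cite{MP,Ju} and \cite[Lemma 4.5]{K}, and
\cite{HW} describes a predual of the commutative Schur--Agler space. What seems
to be new is the observation that one scalar extension, carried out on the cone
of nilpotent moments, gives the whole theorem.

Section~\ref{sec:tuples} contains two constructions of nilpotent tuples.
Section~\ref{sec:ha} shows that such tuples determine the non-commutative
Herglotz--Agler class. The main theorem is proved in Section~\ref{sec:prob},
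and the Carath\'{e}odory--Fej\'{e}r criterion is derived from it in
Section~\ref{sec:cf}.

\section{Jointly nilpotent operator $N$-tuples}\label{sec:tuples}
Hilbert spaces are complex and separable, and $\mathcal{L(U,Y)}$,
$\mathcal{L(Y)}$ denote spaces of bounded operators. Let $\mathcal{F}_N$ be the
semigroup of words in the letters $g_1,\ldots,g_N$, including the empty word
$\emptyset$. For a word $w=g_{i_1}\cdots g_{i_m}$, of length $|w|=m$, and an
$N$-tuple $\mathbf{T}=(T_1,\ldots,T_N)$ of operators on a Hilbert space, put
$\mathbf{T}^w=T_{i_1}\cdots T_{i_m}$; by convention $\mathbf{T}^\emptyset=I$.

A finite set $\Lambda\subset\mathcal{F}_N$ is \emph{admissible} if its
complement is an ideal, that is, if $w\notin\Lambda$ implies
$uwv\notin\Lambda$ for all words $u,v$. We always take $\Lambda$ to be
non-empty, so that it contains the empty word.

We write $\mathcal{C}^N$ for the class of $N$-tuples of contractions and
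$\mathcal{D}^N$ for the \emph{non-commutative polydisk}, the class of
$N$-tuples with $\max_k\|T_k\|<1$. A tuple $\mathbf{T}$ is \emph{jointly
nilpotent} if $\mathbf{T}^w=0$ for all but finitely many $w$, and
\emph{$\Lambda$-jointly nilpotent} if $\mathbf{T}^w=0$ for all
$w\notin\Lambda$. Let $\mathcal{N}$ be the class of jointly nilpotent tuples in
$\mathcal{C}^N$ which act on finite-dimensional spaces, and let
$\mathcal{N}(\Lambda)$ consist of its $\Lambda$-jointly nilpotent members. The
class $\mathcal{N}$ is closed under direct sums.

Our first construction isolates a single word.

\begin{ex}\label{ex:word}
Let $w=g_{i_1}\cdots g_{i_m}$ with $m\geq 1$. On a space with orthonormal basis
$e_0,\ldots,e_m$ define
$$
T_ke_0=0,\qquad T_ke_j=\delta_{k,i_j}e_{j-1}\quad (j=1,\ldots,m).
$$
These are backward shifts with weights $0$ and $1$, so
$\mathbf{T}\in\mathcal{N}$. We have $\mathbf{T}^we_m=e_0$ and
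$\mathbf{T}^we_0=0$. For every word $v$ other than $\emptyset$ and $w$, the
compression of $\mathbf{T}^v$ to $\spn\{e_0,e_m\}$ is zero.
\end{ex}

The second one turns vanishing moments into vanishing products.

\begin{lem}\label{lem:compr}
Let $\Lambda$ be admissible, let $\mathbf{T}\in\mathcal{N}$ act on
$\mathcal{E}$, and let $\mathcal{X}\subset\mathcal{E}$ be a subspace such that
$\mathbf{T}^w\mathcal{X}\perp\mathcal{X}$ for all $w\notin\Lambda$. Then there
is a tuple $\mathbf{R}\in\mathcal{N}(\Lambda)$, acting on a space $\mathcal{H}$
with $\mathcal{X}\subset\mathcal{H}\subset\mathcal{E}$, such that
\begin{equation}\label{same}
\langle\mathbf{R}^w\xi,\eta\rangle=\langle\mathbf{T}^w\xi,\eta\rangle,
\qquad \xi,\eta\in\mathcal{X},\ w\in\mathcal{F}_N.
\end{equation}
\end{lem}
\begin{proof}
Put
$$
\mathcal{M}=\sum_{w\in\mathcal{F}_N}\mathbf{T}^w\mathcal{X},\qquad
\mathcal{M}_0=\sum_{w\notin\Lambda}\mathbf{T}^w\mathcal{X},\qquad
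\mathcal{H}=\mathcal{M}\ominus\mathcal{M}_0.
$$
By hypothesis $\mathcal{X}\subset\mathcal{H}$. Let
$P\colon\mathcal{M}\to\mathcal{H}$ be the orthogonal projection, and define
contractions $R_k=PT_k|_\mathcal{H}$. Since $\Lambda$ is admissible,
$\mathcal{M}_0=\ker P$ is invariant under each $T_k$. Hence $R_kP=PT_k$ on
$\mathcal{M}$, and so $\mathbf{R}^wP=P\mathbf{T}^w$ on $\mathcal{M}$ for every
$w$. This gives \eqref{same}. For $w\notin\Lambda$, admissibility also gives
$\mathbf{T}^w\mathcal{M}\subset\mathcal{M}_0$, whence $\mathbf{R}^w=0$.
\end{proof}

\section{The non-commutative Herglotz--Agler class}\label{sec:ha}
Let $\mathcal{L(U,Y)}\langle\langle z\rangle\rangle$ be the space of formal
power series $f=\sum_{w\in\mathcal{F}_N}f_wz^w$ in non-commuting
indeterminates $z=(z_1,\ldots,z_N)$, with coefficients in $\mathcal{L(U,Y)}$.
For an operator $N$-tuple $\mathbf{C}$ put
$$
f^{[j]}(\mathbf{C})=\sum_{|w|=j}f_w\otimes\mathbf{C}^w,\qquad
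f(\mathbf{C})=\sum_{j=0}^\infty f^{[j]}(\mathbf{C}).
$$
Thus series are summed by degree, as in \cite[(3.2)]{K} and \cite{Ba}. At a
jointly nilpotent tuple the sum is finite. The \emph{Herglotz--Agler class}
$\mathcal{HA}_N^{\rm nc}(\mathcal{Y})$ is the set of all
$f\in\mathcal{L(Y)}\langle\langle z\rangle\rangle$ such that, at each
$\mathbf{C}\in\mathcal{D}^N$, the series $f(\mathbf{C})$ is norm convergent and
$\Re f(\mathbf{C})\geq 0$.

\begin{prop}\label{prop:ha}
If $f\in\mathcal{L(Y)}\langle\langle z\rangle\rangle$ satisfies
$\Re f(\mathbf{T})\geq 0$ for all $\mathbf{T}\in\mathcal{N}$, then
$f\in\mathcal{HA}_N^{\rm nc}(\mathcal{Y})$.
\end{prop}
\begin{proof}
Let $\mathbf{C}\in\mathcal{C}^N$ act on $\mathcal{E}$, let $m\geq 1$, and let
$S$ be the shift matrix of Section~\ref{sec:intro}. We claim that
\begin{equation}\label{toep}
2\Re\sum_{j=0}^m f^{[j]}(\mathbf{C})\otimes S^j\geq 0.
\end{equation}
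If $\dim\mathcal{E}<\infty$, this is the hypothesis at
$(C_1\otimes S,\ldots,C_N\otimes S)\in\mathcal{N}$. In general, take finite
rank orthogonal projections $P_n\uparrow I_\mathcal{E}$ and apply \eqref{toep}
to the compressions of $\mathbf{C}$ to $P_n\mathcal{E}$. The inequality passes
to the limit, because it involves finitely many words and
$P_nC_{i_1}P_n\cdots P_nC_{i_j}P_n\to C_{i_1}\cdots C_{i_j}$ strongly.

The operator in \eqref{toep} is a block Toeplitz matrix. Its diagonal blocks
equal $2\Re f_\emptyset\otimes I$ and its lower left block is
$f^{[m]}(\mathbf{C})$. Positivity therefore gives
$\|f^{[m]}(\mathbf{C})\|\leq 2\|f_\emptyset\|$. By homogeneity,
$\|f^{[m]}(\mathbf{C})\|\leq 2\|f_\emptyset\|\max_k\|C_k\|^m$, so
$\sum_m\|f^{[m]}(\mathbf{C})\|<\infty$ when $\mathbf{C}\in\mathcal{D}^N$.
Finally, the sum of all blocks of \eqref{toep} is positive semidefinite, which
means that
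$$
\Re\sum_{j=0}^m\Big(1-\frac{j}{m+1}\Big)f^{[j]}(\mathbf{C})\geq 0.
$$
For $\mathbf{C}\in\mathcal{D}^N$ we may let $m\to\infty$, and we get
$\Re f(\mathbf{C})\geq 0$.
\end{proof}

\section{The Carath\'{e}odory problem}\label{sec:prob}
\begin{prob}\label{prob:c}
For an admissible set $\Lambda$ and a polynomial
$p=\sum_{w\in\Lambda}p_wz^w$ with coefficients in $\mathcal{L(Y)}$, find
$f\in\mathcal{HA}_N^{\rm nc}(\mathcal{Y})$ with $f_w=p_w$ for all
$w\in\Lambda$.
\end{prob}

Problem 4.1 of \cite{K} is the case $p_\emptyset=c_\emptyset/2\geq 0$ and
$p_w=c_w$ for $w\neq\emptyset$. We put no restriction on $p_\emptyset$. The
following classical result of M.~Riesz \cite{Ri} (see also \cite{Akh}) will
produce the solution.

\begin{riesz}
Let $\mathcal{V}$ be a real vector space, $\mathcal{K}\subset\mathcal{V}$ a
convex cone containing $0$, and $\mathcal{W}\subset\mathcal{V}$ a subspace with
$\mathcal{K}+\mathcal{W}=\mathcal{V}$. Every linear functional
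$\ell\colon\mathcal{W}\to\mathbb{R}$ which is non-negative on
$\mathcal{K}\cap\mathcal{W}$ extends to a linear functional
$L\colon\mathcal{V}\to\mathbb{R}$ which is non-negative on $\mathcal{K}$.
\end{riesz}

This is the Hahn--Banach theorem for the sublinear functional
$v\mapsto\inf\{\ell(u):u\in\mathcal{W},\ u-v\in\mathcal{K}\}$. No topology is
involved.

\begin{thm}[{\cite[Theorem 4.11]{K}}]\label{thm:main}
The following are equivalent:
\begin{description}
\item[(i)] Problem~\ref{prob:c} is solvable;
\item[(ii)] $\Re p(\mathbf{T})\geq 0$ for all $\Lambda$-jointly nilpotent
$\mathbf{T}\in\mathcal{C}^N$;
\item[(iii)] $\Re p(\mathbf{T})\geq 0$ for all $\Lambda$-jointly nilpotent
$N$-tuples of contractive matrices, that is, for all
$\mathbf{T}\in\mathcal{N}(\Lambda)$.
\end{description}
\end{thm}
\begin{proof}
If $f$ is a solution and $\mathbf{T}$ is as in (ii), then
$\Re p(r\mathbf{T})=\Re f(r\mathbf{T})\geq 0$ for $0<r<1$, and hence
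$\Re p(\mathbf{T})\geq 0$. So (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)
is trivial.

Assume (iii). For $w\in\mathcal{F}_N$ and $y,y'\in\mathcal{Y}$ define a
real-valued function $[w;y,y']$ on
$\mathcal{L(Y)}\langle\langle z\rangle\rangle$ by
$$
[w;y,y'](h)=\Re\langle h_wy,y'\rangle.
$$
Let $\mathcal{V}$ be the real vector space of all finite sums of these
functions, and let $\mathcal{W}$ be the subspace of sums in which only words
$w\in\Lambda$ occur.

Let $\mathbf{T}\in\mathcal{N}$ act on $\mathcal{E}$, and let
$x\in\mathcal{Y}\otimes\mathcal{E}$. Since $\dim\mathcal{E}<\infty$, we can
write $x=\sum_{j=1}^dy_j\otimes\xi_j$ with orthonormal $y_1,\ldots,y_d$. Put
\begin{equation}\label{omega}
\omega_{\mathbf{T},x}(h):=\Re\langle h(\mathbf{T})x,x\rangle
=\Re\sum_{w\in\mathcal{F}_N}\sum_{j,k=1}^d
\langle\mathbf{T}^w\xi_j,\xi_k\rangle\langle h_wy_j,y_k\rangle.
\end{equation}
The sum is finite, so $\omega_{\mathbf{T},x}\in\mathcal{V}$. The set
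$\mathcal{K}$ of all $\omega_{\mathbf{T},x}$ is a convex cone, because
$$
\omega_{\mathbf{T},x}+\omega_{\mathbf{T}',x'}
=\omega_{\mathbf{T}\oplus\mathbf{T}',\,x\oplus x'},\qquad
t^2\omega_{\mathbf{T},x}=\omega_{\mathbf{T},tx}\quad(t\in\mathbb{R}).
$$
Define $\ell(\omega)=\omega(p)$ for $\omega\in\mathcal{W}$. We verify the two
hypotheses of the extension theorem and then read off a solution.

\emph{Step 1: $\ell\geq 0$ on $\mathcal{K}\cap\mathcal{W}$.}
Suppose that $\omega_{\mathbf{T},x}\in\mathcal{W}$, and let $w\notin\Lambda$.
Then $\omega_{\mathbf{T},x}(az^w)=0$ for every $a\in\mathcal{L(Y)}$. The
complex numbers $\langle ay_j,y_k\rangle$ can be prescribed arbitrarily, so
\eqref{omega} forces $\langle\mathbf{T}^w\xi_j,\xi_k\rangle=0$ for all $j,k$.
Thus Lemma~\ref{lem:compr} applies to $\mathcal{X}=\spn\{\xi_1,\ldots,\xi_d\}$.
By \eqref{same} and \eqref{omega}, it gives
$\mathbf{R}\in\mathcal{N}(\Lambda)$ with
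$\omega_{\mathbf{T},x}=\omega_{\mathbf{R},x}$. Now (iii) yields
$$
\ell(\omega_{\mathbf{T},x})=\Re\langle p(\mathbf{R})x,x\rangle\geq 0.
$$

\emph{Step 2: $\mathcal{K}+\mathcal{W}=\mathcal{V}$.}
Let $w\notin\Lambda$ and $y,y'\in\mathcal{Y}$. Take the tuple $\mathbf{T}$ of
Example~\ref{ex:word} and the vector $x=y\otimes e_m+y'\otimes e_0$. Then
\begin{equation}\label{word}
[w;y,y']+[\emptyset;y,y]+[\emptyset;y',y']=\omega_{\mathbf{T},x}\in\mathcal{K}.
\end{equation}
Since $\emptyset\in\Lambda$, this shows that
$[w;y,y']\in\mathcal{K}+\mathcal{W}$. The same is trivially true for
$w\in\Lambda$, and $\mathcal{K}+\mathcal{W}$ is closed under addition.

\emph{Step 3: the solution.}
Extend $\ell$ to a linear functional $L$ on $\mathcal{V}$ which is non-negative
on $\mathcal{K}$, and put $B_w(y,y')=L([w;y,y'])$. For $w\in\Lambda$ we have
$B_w(y,y')=\Re\langle p_wy,y'\rangle$, and we set $f_w=p_w$. For
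$w\notin\Lambda$, apply $L$ to \eqref{word}, once with $y$ and once with $-y$,
to get
$$
|B_w(y,y')|\leq\|p_\emptyset\|\,(\|y\|^2+\|y'\|^2).
$$
The form $B_w$ is real bilinear, and $B_w(iy,iy')=B_w(y,y')$. Hence
$B_w(y,y')-iB_w(iy,y')$ is a bounded sesquilinear form. It therefore equals
$\langle f_wy,y'\rangle$ for some $f_w\in\mathcal{L(Y)}$.

The series $f=\sum_wf_wz^w$ agrees with $p$ on $\Lambda$. It satisfies
$\omega(f)=L(\omega)$ for each $\omega=[w;y,y']$, and hence for all
$\omega\in\mathcal{V}$. In particular,
$$
\Re\langle f(\mathbf{T})x,x\rangle=L(\omega_{\mathbf{T},x})\geq 0
$$
for all $\mathbf{T}\in\mathcal{N}$ and all $x$. By Proposition~\ref{prop:ha},
$f\in\mathcal{HA}_N^{\rm nc}(\mathcal{Y})$.
\end{proof}

\begin{rem}\label{rem:size}
The tuple $\mathbf{R}$ in Step 1 acts on the span of the vectors
$\mathbf{R}^w\xi_j$ with $w\in\Lambda$ and $1\leq j\leq d$. So if
$\dim\mathcal{Y}<\infty$, it is enough to check (iii) on matrices of size at
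most $\#(\Lambda)\dim\mathcal{Y}$.
\end{rem}

\section{The Carath\'{e}odory--Fej\'{e}r problem}\label{sec:cf}
The \emph{Schur--Agler class} $\mathcal{SA}_N^{\rm nc}(\mathcal{U,Y})$ is the
set of all $F\in\mathcal{L(U,Y)}\langle\langle z\rangle\rangle$ such that, at
each $\mathbf{C}\in\mathcal{D}^N$, the series $F(\mathbf{C})$ is norm
convergent and $\|F(\mathbf{C})\|\leq 1$.

\begin{prob}\label{prob:cf}
For an admissible set $\Lambda$ and a polynomial
$q=\sum_{w\in\Lambda}s_wz^w$ with coefficients in $\mathcal{L(U,Y)}$, find
$F\in\mathcal{SA}_N^{\rm nc}(\mathcal{U,Y})$ with $F_w=s_w$ for all
$w\in\Lambda$.
\end{prob}

As in \cite{K}, we reduce this to Problem~\ref{prob:c} by means of a
$2\times 2$ block matrix and the Cayley transform. Forming the block matrix
first makes it unnecessary to normalize $s_\emptyset$.

\begin{thm}[{\cite[Theorem 5.2]{K}}]\label{thm:cf}
The following are equivalent:
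\begin{description}
\item[(i)] Problem~\ref{prob:cf} is solvable;
\item[(ii)] $\|q(\mathbf{T})\|\leq 1$ for all $\Lambda$-jointly nilpotent
$\mathbf{T}\in\mathcal{C}^N$;
\item[(iii)] $\|q(\mathbf{T})\|\leq 1$ for all
$\mathbf{T}\in\mathcal{N}(\Lambda)$.
\end{description}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow as before, since
a solution $F$ satisfies $F(r\mathbf{T})=q(r\mathbf{T})$ for $0<r<1$.

Assume (iii), and put
$$
Q=\begin{bmatrix}0&0\\ q&0\end{bmatrix}
\in\mathcal{L(U\oplus Y)}\langle\langle z\rangle\rangle,\qquad p=I+2Q.
$$
For $\mathbf{T}\in\mathcal{N}(\Lambda)$ we have
$$
\Re p(\mathbf{T})=
\begin{bmatrix}I&q(\mathbf{T})^*\\ q(\mathbf{T})&I\end{bmatrix}\geq 0.
$$
Write $h\equiv h'$ if two series have the same coefficients on $\Lambda$. By
admissibility, this is congruence modulo a two-sided ideal.
Theorem~\ref{thm:main} gives
$f\in\mathcal{HA}_N^{\rm nc}(\mathcal{U\oplus Y})$ with $I+f\equiv 2(I+Q)$.
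Since $Q^2=0$, the constant term $2(I+Q_\emptyset)$ of $I+f$ is invertible. So
$I+f$ is invertible as a formal power series, and
$$
\Phi:=I-2(I+f)^{-1}\equiv I-(I+Q)^{-1}=Q.
$$

Let $\mathbf{C}\in\mathcal{D}^N$. The function
$\varphi(\lambda)=f(\lambda\mathbf{C})=\sum_j\lambda^jf^{[j]}(\mathbf{C})$ is
holomorphic in a disk $|\lambda|<\rho$ with $\rho>1$, and $\Re\varphi\geq 0$
there. Its Cayley transform
$$
\psi=(\varphi-I)(\varphi+I)^{-1}=I-2(I+\varphi)^{-1}
$$
is therefore holomorphic and contractive in the same disk. The map
$h\mapsto\sum_j\lambda^jh^{[j]}(\mathbf{C})$ is a unital homomorphism between
algebras of formal power series, so the Taylor series of $\psi$ is
$\sum_j\lambda^j\Phi^{[j]}(\mathbf{C})$. Taking $\lambda=1$, we see that
$\Phi(\mathbf{C})$ converges in norm to a contraction. Consequently the lower
left block $F$ of $\Phi$ belongs to $\mathcal{SA}_N^{\rm nc}(\mathcal{U,Y})$,
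and $F\equiv q$.
\end{proof}

\end{document}
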